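\documentclass[11pt]{amsart}

\usepackage[margin=1.4in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[french,english]{babel}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem*{theo*}{Theorem}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\numberwithin{equation}{section}
\begin{document}

\title[Pitman's theorem in the interval]{Pitman transforms of H\"older paths and Brownian motion in the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Bougerol and Defosseux obtained the Brownian motion conditioned to stay in an interval from an ordinary one by infinitely many Pitman transforms, a L\'evy transform and a time inversion. We give a short proof of their theorem. The transforms are shown to converge for every H\"older path, and the law of the limit is found by a reflection principle. Only classical facts about one dimensional diffusions are used.
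\end{abstract}

\selectlanguage{french}
\begin{abstract}
Bougerol et Defosseux ont obtenu le mouvement brownien conditionn\'e \`a rester dans un intervalle \`a l'aide d'une infinit\'e de transformations de Pitman, d'une transformation de L\'evy et d'une inversion du temps. Nous donnons une preuve courte de leur th\'eor\`eme. Les transformations convergent pour tout chemin h\"old\'erien, et la loi de la limite s'obtient par un principe de r\'eflexion.
\end{abstract}
\selectlanguage{english}

\tableofcontents

\section{Introduction}

\noindent{\bf 1.1.}
By a theorem of Pitman \cite{pitman}, subtracting from a Brownian motion twice its running minimum produces a Brownian motion conditioned to stay positive. Bougerol and Defosseux \cite{bd} discovered what happens when the half line is replaced by $[0,1]$. There is one Pitman transform for each end of the interval. They have to be applied in turn infinitely often, and the last step has to be halved.

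The proof in \cite{bd} starts from the Pitman theorem for a planar wedge of angle $\pi/m$ and from the law of the corresponding string parameters, both due to Biane, Bougerol and O'Connell \cite{bbo2}. The limit $m\to\infty$ is then taken with the help of Dunkl processes, and is exchanged with the limit in the number of transforms through explicit uniform estimates. We know of no other proof. The one given here stays on the real line. It needs no approximation by wedges, and the law of the string parameters is never computed.

\medskip
\noindent{\bf 1.2.}
Here is the statement. A \emph{path} is a continuous function $\varphi:\R_+\to\R$ with $\varphi(0)=0$. Its Pitman transforms are
$$\PP_0\varphi(t)=\varphi(t)+2\min_{0\le u\le t}(u-\varphi(u)),\qquad
\PP_1\varphi(t)=\varphi(t)-2\min_{0\le u\le t}\varphi(u),$$
and its L\'evy transforms are $\LL_i\varphi=\frac12(\varphi+\PP_i\varphi)$. The indices of $\PP$ and $\LL$ are read modulo $2$.

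\begin{nota}
For $\nu\in\R$, $B^\nu_t=B_t+\nu t$, where $B$ is a standard Brownian motion started at $0$. For $\mu\in[0,1]$, $Z^\mu$ is the Brownian motion started at $\mu$ and conditioned never to leave $[0,1]$ (see Section \ref{sec_Z}).
\end{nota}

We prove the following result (Theorem \ref{main} below).

\begin{theo*}[Bougerol and Defosseux]
Let $\mu\in[0,1]$. Almost surely, for all $t>0$, the limits
$$\lim_{n\to\infty}t\,\LL_{n+1}\PP_n\cdots\PP_1\PP_0B^\mu(1/t)
\quad\text{and}\quad
\lim_{n\to\infty}t\,\LL_{n+1}\PP_n\cdots\PP_2\PP_1B^\mu(1/t)$$
exist and are equal. The process they define has the law of $Z^\mu$.
\end{theo*}

In \cite{bd} the convergence is almost sure for each fixed $t$. We obtain it locally uniformly in $t$, and for every H\"older path.

\medskip
\noindent{\bf 1.3.}
The proof has three steps. The first is deterministic. An iterated Pitman transform is given by a minimization over decreasing sequences of times. Comparing a minimizer with its shift by two places gives an inequality, \eqref{shift}, which forces the minimizers to tend to $0$ at a rate independent of the number of transforms. It follows that the \emph{increments} of the iterates converge away from time $0$. The L\'evy transform keeps the iterates small near time $0$, so the corrected iterates converge. Their limit $\Lambda\varphi$ satisfies $\Lambda\PP_0=\Lambda\PP_1=\Lambda$.

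In the second step, this invariance and the method of images show that $\Lambda B^\mu$ is independent of the event that $B^\mu$ stays forever between two lines of slopes $0$ and $1$. Let $A(t)=tZ^\mu_{1/t}$. After a time $r>0$, the process $A$ is a Brownian motion conditioned on such an event. Hence $\Lambda(A(r+\cdot)-A(r))$ has the law of $\Lambda B^\mu$.

In the third step we let $r\to0$. A second use of \eqref{shift} shows that the last process tends to $A$. So $\Lambda B^\mu$ has the law of $A$, which is the theorem.

\medskip
\noindent{\bf 1.4.}
Section \ref{sec_Z} contains two elementary properties of the paths of $Z^\mu$. The minimization problem is studied in Section \ref{sec_chains}, and $\Lambda$ is constructed in Section \ref{sec_Lambda}. The second step is carried out in Section \ref{sec_refl} and the third in Section \ref{sec_rep}.

\medskip
\noindent{\bf 1.5.}
Several ideas are borrowed, some of them from representation theory, although none of that theory is needed to read the proof. The process $A$ and the name \emph{highest weight} for $\Lambda$ come from \cite{bd}. The minimization formula is a case of a formula of Biane, Bougerol and O'Connell \cite[Section 2.4]{bbo}; we include a proof, which condenses theirs. The monotonicity in Lemma \ref{incr} is the path crossing argument of first and last passage percolation (see Alm and Wierman \cite{aw}).

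The cancellation in Proposition \ref{indep} is a Brownian form of Littelmann's proof of the Weyl character formula \cite{littel}. The symmetry under the Weyl group was exploited for random Littelmann paths of Kac--Moody type by Lecouvey, Lesigne and Peign\'e \cite{llp}. The idea of identifying a conditioned process through the independence of a transformed path and the conditioning event goes back to O'Connell and Yor \cite{oy}; see also \cite[Section 5]{bbo}. In those settings the transform fixes the conditioned paths. Here this is true only in the limit $r\to0$, which is why the third step is needed. As far as we know, inequality \eqref{shift} and its two uses are new.

\medskip
\noindent{\bf 1.6.}
Since \cite{bd}, Defosseux \cite{defo} has studied alcoves of higher rank through random walks, and Defosseux and Herent \cite{dh} have proved a converse theorem which builds on \cite{bd}. We do not treat these questions, nor the explicit distributions and the results on crystals that accompany the theorem in \cite{bd}. We do check, in Remark \ref{needed}, that the L\'evy transform cannot be omitted.

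\medskip
\noindent{\bf 1.7.}
We use freely the strong Markov property, time inversion, the formulas of It\^o and Cameron--Martin, and Kolmogorov's criterion (see \cite{ry}). The only other result used is Pitman's theorem with drift, due to Rogers and Pitman \cite{rp}: for $\nu\in\R$, the process $\PP_1B^\nu$ is distributed as the norm of a three dimensional Brownian motion started at $0$ with a drift of length $|\nu|$. The map $\varphi\mapsto(t-\varphi(t))_{t\ge0}$ conjugates $\PP_1$ to $\PP_0$ and turns the drift $\nu$ into $1-\nu$. Therefore, as processes,
\begin{equation}\label{RP}
\PP_1B^\nu\overset{d}{=}\PP_1B^{-\nu},\qquad \PP_0B^\nu\overset{d}{=}\PP_0B^{2-\nu}.
\end{equation}
Throughout, $\|\varphi\|_t=\max_{[0,t]}|\varphi|$ and $\theta_r\varphi(t)=\varphi(r+t)-\varphi(r)$. Congruences are modulo $2$.

\section{The conditioned Brownian motion and its time inversion}\label{sec_Z}

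\subsection{Definition}
Let $0<\mu<1$ and let $\beta$ be a Brownian motion started at $\mu$. The process $Z=Z^\mu$, Knight's taboo process \cite{knight}, is the following Doob transform. For $v>0$ and any bounded measurable functional $G$ of the trajectory on $[0,v]$,
\begin{equation}\label{doob}
\E\,G(Z)=\E\Big(G(\beta)\,e^{\pi^2v/2}\,\frac{\sin\pi\beta_v}{\sin\pi\mu}\,;\ 0<\beta<1\text{ on }[0,v]\Big).
\end{equation}
It is a diffusion with generator $\frac12\frac{d^2}{dy^2}+\pi\cot(\pi y)\frac d{dy}$. Its scale function $-\cot\pi y$ is unbounded at both ends, so $Z$ is recurrent in $(0,1)$ and never reaches $0$ or $1$. The processes $Z^0$ and $Z^1$ have the same transitions, and their entrance laws are the limits of the laws of $Z^\mu_v$ as $\mu\to0$ and $\mu\to1$. They are thus the limits of $Z^\mu$ in finite dimensional distributions.

We assume that $0<\mu<1$ until the proof of Theorem \ref{main}, and we set
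$$A(0)=0,\qquad A(t)=tZ_{1/t}\quad(t>0).$$
This is a path, and $0<A(t)<t$ for $t>0$.

\subsection{Two properties of the trajectories}

\begin{lemm}\label{holder}
Almost surely, $A$ is $\alpha$-H\"older on $[0,T]$ for all $\alpha<1/2$ and $T>0$.
\end{lemm}

\begin{proof}
For $y,z\in(0,1)$ we have $(y-z)\pi\cot\pi y\le1$. Indeed $\pi y\cot\pi y\le1$ for $y\le1/2$, and the case $y\ge1/2$ is symmetric. So when $Z_0=z$ and $p\ge1$ is an integer, It\^o's formula gives
$$\E(Z_v-z)^{2p}\le p(2p+1)\int_0^v\E(Z_w-z)^{2p-2}\,dw.$$
By induction on $p$ and the Markov property, $\|Z_v-Z_w\|_{L^{2p}}\le C_p|v-w|^{1/2}$. Hence, for $0<u<t$,
$$\|A(t)-A(u)\|_{L^{2p}}\le t-u+C_p\,u\,(1/u-1/t)^{1/2}\le t-u+C_p(t-u)^{1/2}.$$
The last bound also holds for $u=0$, and Kolmogorov's criterion applies.
\end{proof}

For $0<\eta<1/2$, call $[v,w]$ an \emph{$\eta$-crossing} if one of $Z_v,Z_w$ is less than $\eta$ and the other is greater than $1-\eta$. Let $N_\eta(v)$ be the largest number of $\eta$-crossings with disjoint interiors contained in $[0,v]$.

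\begin{lemm}\label{cross}
Almost surely, $\inf_\eta\limsup_{v\to\infty}N_\eta(v)/v=0$.
\end{lemm}

\begin{proof}
Let $\rho_0=0$, let $\sigma_l$ be the first visit to $1/2$ from time $\rho_{l-1}$ on, and let $\rho_l$ be the first exit from $(\eta,1-\eta)$ after $\sigma_l$. Every crossing contains a visit to $1/2$ followed by such an exit, so $\rho_{N_\eta(v)}\le v$. The $\rho_l-\sigma_l$ are independent copies of the exit time $T_\eta$ of $Z^{1/2}$ from $(\eta,1-\eta)$. By the law of large numbers, $\limsup N_\eta(v)/v\le1/\E T_\eta$ a.s. Since $Z^{1/2}$ never reaches $0$ or $1$, $T_\eta$ increases to $\infty$ as $\eta\downarrow0$, and so does $\E T_\eta$.
\end{proof}

\section{Iterated Pitman transforms and optimal chains}\label{sec_chains}

This section and the next one are deterministic.

\subsection{A minimization formula}
For a path $\varphi$, set
$$a_k\varphi(t)=\varphi(t)\ \text{ for $k$ odd},\qquad a_k\varphi(t)=t-\varphi(t)\ \text{ for $k$ even}.$$
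Thus $a_k\varphi(t)+a_{k+1}\varphi(t)=t$. If $\xi(t)=-\min_{[0,t]}a_j\varphi$, then
\begin{equation}\label{action}
a_j\PP_j\varphi=a_j\varphi+2\xi,\qquad a_{j+1}\PP_j\varphi=a_{j+1}\varphi-2\xi.
\end{equation}
For $j\in\{0,1\}$, let $X^j_0\varphi=\varphi$ and $X^j_n\varphi=\PP_{j+n-1}\cdots\PP_{j+1}\PP_j\varphi$.

\begin{defi}
For $n\ge0$ and $t\ge0$, an $(n,t)$-chain is a sequence $t\ge s_1\ge s_2\ge\cdots$ with $s_k=0$ for $k>n$. Given a path $\varphi$ and $i\in\{0,1\}$, its cost is
$$\sum_{k\ge1}k\,a_{i+k}\varphi(s_k).$$
We write $I^i_n\varphi(t)$ for the least cost of an $(n,t)$-chain, and we call optimal the chains which attain it.
\end{defi}

Optimal chains exist by compactness, and $I^i_0\varphi=0$.

\begin{prop}[\cite{bbo}]\label{formula}
Let $n\ge1$, and write $\{n-1,n\}=\{p,q\}$ with $p\equiv j$. Then
$$X^j_n\varphi=\varphi-2I^0_p\varphi+2I^1_q\varphi.$$
\end{prop}

\begin{proof}
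Let $a=a_j\varphi$, $\xi(t)=-\min_{[0,t]}a$ and $\psi=\PP_j\varphi$. For $u\le v$,
\begin{equation}\label{minmin}
\min_{[u,v]}(a+2\xi)=\min_{[u,v]}a+\xi(u)+\xi(v).
\end{equation}
This is clear if $\xi(u)=\xi(v)$. Otherwise $\min_{[u,v]}a=-\xi(v)$, while $a+2\xi\ge\xi\ge\xi(u)$ on $[u,v]$, with equality at the first point of $[u,v]$ where $a=-\xi(u)$.

We claim that
\begin{equation}\label{peel}
I^i_{m-1}\psi=I^i_m\varphi+\xi\,1_{\{m\text{ odd}\}}\qquad\text{if }m\ge1\text{ and }i+m\equiv j.
\end{equation}
In an $(m,t)$-chain, put $s_0=t$ and freeze the $s_k$ with $k\not\equiv m$. The remaining $s_k$, $1\le k\le m$, range independently over the intervals $[s_{k+1},s_{k-1}]$, and they enter the cost through $a_j$. Minimize over them. By \eqref{action} and \eqref{minmin}, the result for $\psi$ exceeds the result for $\varphi$ by
$$\sum_{1\le k\le m,\ k\equiv m}k\big(\xi(s_{k-1})+\xi(s_{k+1})\big)-\sum_{1\le k\le m,\ k\not\equiv m}2k\,\xi(s_k).$$
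Since $(k-1)+(k+1)=2k$ and $\xi(s_{m+1})=0$, this equals $\xi(t)1_{\{m\text{ odd}\}}$. So $I^i_m\psi=I^i_m\varphi+\xi1_{\{m\text{ odd}\}}$. Moreover $a_j\psi\ge0$, so for $\psi$ one may take $s_m=0$, and $I^i_m\psi=I^i_{m-1}\psi$. This gives \eqref{peel}.

For $n=1$ the proposition is the definition of $\PP_j$. For $n\ge2$, induction gives $X^j_n\varphi=X^{1-j}_{n-1}\psi=\psi-2I^0_{p-1}\psi+2I^1_{q-1}\psi$. We conclude by \eqref{peel}, since $\psi=\varphi+2\xi$ if $p$ is odd and $\psi=\varphi-2\xi$ if $q$ is odd.
\end{proof}

\subsection{Decay of optimal chains}
The following inequality is the key to the proof.

\begin{lemm}\label{lemshift}
Let $s$ be an optimal chain and $b_k=a_{i+k}\varphi(s_k)$. Then
\begin{equation}\label{shift}
\sum_{k=1}^K(b_k+b_{k+1})\le K\,s_{K+1}\qquad\text{for all }K\ge1.
\end{equation}
\end{lemm}

\begin{proof}
Say that $s$ is an optimal $(n,t)$-chain. Neither side of \eqref{shift} depends on $K$ once $K\ge n$, so we may assume that $K\le n$. Insert two more copies of $s_{K+1}$ in $s$, and then delete the first two terms. The result is an $(n,t)$-chain, whose $k$-th term is $s_{k+2}$ for $k<K$, $s_{K+1}$ for $k=K$, and $s_k$ for $k>K$. Since $s$ is optimal,
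$$\sum_{k=1}^Kk\,b_k\le\sum_{k=1}^{K-1}k\,b_{k+2}+K(s_{K+1}-b_{K+1}).$$
This reads $b_1+2(b_2+\dots+b_K)+b_{K+1}\le Ks_{K+1}$.
\end{proof}

\begin{prop}\label{decay}
Let $0<\alpha<1/2$ and $\gamma=\alpha/(1-\alpha)$. Suppose that $a_0\varphi$ and $a_1\varphi$ are $\alpha$-H\"older on $[0,T]$ with constant $H$. There is a constant $C$, depending only on $\alpha$ and $H$, such that every optimal $(n,t)$-chain with $t\le T$ satisfies
$$s_k\le Ck^{-\gamma}\qquad\text{for all }k\ge1.$$
\end{prop}

\begin{proof}
Let $h_k=s_k-s_{k+1}$ and $S_K=\sum_{k\le K}kh_k=\sum_{k\le K}(s_k-s_{K+1})$. We have
$$b_k+b_{k+1}=s_k-a_{i+k+1}\varphi(s_k)+a_{i+k+1}\varphi(s_{k+1})\ge s_k-Hh_k^\alpha.$$
By \eqref{shift} and H\"older's inequality,
$$S_K\le H\sum_{k\le K}h_k^\alpha\le HS_K^\alpha\Big(\sum_{k\le K}k^{-\gamma}\Big)^{1-\alpha}.$$
As $\gamma<1$, we get $S_K\le C'K^{1-\gamma}$ with $C'=H^{1/(1-\alpha)}/(1-\gamma)$. Hence $s_K-s_{2K}\le S_{2K}/K\le2C'K^{-\gamma}$. Now sum over $K=k,2k,4k,\dots$
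\end{proof}

\section{The highest weight path of a H\"older path}\label{sec_Lambda}

Let $\HH$ be the set of paths which are H\"older continuous, with some positive exponent, on each compact interval. It is stable under $\PP_0$, $\PP_1$, $\theta_r$ and concatenation, and it contains $B^\nu$ and $A$ almost surely. The corrected iterates of a path are
$$Y^j_n\varphi=\LL_{j+n}X^j_n\varphi=\tfrac12\big(X^j_n\varphi+X^j_{n+1}\varphi\big).$$
We look first at their increments away from $0$, then at their size near $0$.

\begin{lemm}\label{incr}
Let $\varphi\in\HH$, $i\in\{0,1\}$ and $0<\delta<T$. As $n\to\infty$, $I^i_n\varphi(\delta)-I^i_n\varphi(t)$ converges uniformly in $t\in[\delta,T]$.
\end{lemm}

\begin{proof}
Write $I_n=I^i_n\varphi$ and let $\delta\le u\le t\le T$. Let $s$ be an optimal $(n,t)$-chain and $s'$ an optimal $(n+1,u)$-chain. Their termwise maximum is an $(n+1,t)$-chain and their termwise minimum is an $(n,u)$-chain. These two chains have the same total cost as $s$ and $s'$. Thus $I_{n+1}(t)+I_n(u)\le I_n(t)+I_{n+1}(u)$, that is, $I_n(u)-I_n(t)$ is nondecreasing in $n$.

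Take $\alpha$ and $H$ as in Proposition \ref{decay}. There is a $K$, independent of $n$ and $t$, such that $s_k\le\delta$ for $k>K$. The $(n,u)$-chain $(\min(s_k,u))_k$ then differs from $s$ only in its first $K$ terms, so
$$0\le I_n(u)-I_n(t)\le K^2H(t-u)^\alpha.$$
The functions $I_n(\delta)-I_n(\cdot)$ therefore form a monotone, bounded and equicontinuous sequence on $[\delta,T]$.
\end{proof}

\begin{lemm}\label{anchor}
For every path $\varphi$ and all $j,n,t$, we have $|Y^j_n\varphi(t)|\le t+2\|\varphi\|_t$.
\end{lemm}

\begin{proof}
Let $W_n=a_{j+n}X^j_n\varphi$, $\xi_n(t)=-\min_{[0,t]}W_n$ and $U_n=a_{j+n}Y^j_n\varphi$. By \eqref{action},
$$U_n(t)=W_n(t)+\xi_n(t)=\max_{u\le t}\big(W_n(t)-W_n(u)\big)$$
and $W_{n+1}(t)=t-U_n(t)-\xi_n(t)$. Since $U_n\ge0$ and $\xi_n$ is nondecreasing,
$$U_{n+1}(t)\le t+\max_{u\le t}\big(U_n(u)-u\big).$$
The bound $0\le U_n(t)\le t+2\|\varphi\|_t$ holds for $n=0$, hence for all $n$. Finally $Y^j_n\varphi(t)$ is either $U_n(t)$ or $t-U_n(t)$.
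\end{proof}

\begin{theo}\label{conv}
For $\varphi\in\HH$, the sequences $Y^0_n\varphi$ and $Y^1_n\varphi$ converge, uniformly on compact sets, to the same path $\Lambda\varphi$. Moreover
\begin{equation}\label{inv}
\Lambda\PP_0\varphi=\Lambda\PP_1\varphi=\Lambda\varphi.
\end{equation}
\end{theo}

\begin{proof}
Let $0<\delta<T$. By Proposition \ref{formula} and Lemma \ref{incr}, $X^j_n\varphi-X^j_n\varphi(\delta)$ converges uniformly on $[\delta,T]$ to a limit which does not depend on $j$. The same is then true of $Y^j_n\varphi-Y^j_n\varphi(\delta)$. Using Lemma \ref{anchor} on $[0,\delta]$, we get, for $j,j'\in\{0,1\}$,
$$\limsup_{n,n'\to\infty}\|Y^j_n\varphi-Y^{j'}_{n'}\varphi\|_T\le2\delta+4\|\varphi\|_\delta.$$
Letting $\delta\to0$ proves the first assertion. The second follows from the identity $Y^{1-j}_n\PP_j\varphi=Y^j_{n+1}\varphi$.
\end{proof}

We call $\Lambda\varphi$ the highest weight path of $\varphi$. The map $\Lambda$ is measurable, as a limit of continuous maps, and $\Lambda\varphi(t)$ depends only on the restriction of $\varphi$ to $[0,t]$.

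\section{A reflection principle for the highest weight process}\label{sec_refl}

\begin{prop}\label{indep}
Let $0<x<r$. The process $\Lambda B^\mu$ is independent of the event
$$\{0<x+B^\mu_t<r+t\ \text{ for all }t\ge0\}.$$
\end{prop}

\begin{proof}
We work on the space of paths, and write $\E_\nu$ for the expectation under the law of $B^\nu$. Let
$$\tau(\varphi)=\inf\{t\ge0:\ x+\varphi(t)\notin(0,r+t)\}.$$
The event $\{\tau<\infty\}$ is the disjoint union of $D_1$, on which $x+\varphi(\tau)=0$, and $D_0$, on which $x+\varphi(\tau)=r+\tau$. Let $F(\varphi)$ be a bounded measurable function of $\Lambda\varphi$ with $\E_\mu F=0$. We must show that $\E_\mu(F;\tau<\infty)=0$.

By \eqref{inv}, $F\circ\PP_i=F$ for $i=0,1$. So \eqref{RP} gives $\E_\nu F=\E_{-\nu}F=\E_{2-\nu}F$, whence
\begin{equation}\label{orbit}
\E_\nu F=0\qquad\text{for all }\nu\in\pm\mu+2\Z.
\end{equation}

The same symmetries can be used after the exit time. Fix $\varphi\in D_i\cap\HH$, let $*$ denote concatenation at time $\tau(\varphi)$, and set $G_\nu(\varphi)=\E F(\varphi*B^\nu)$. The minimum of $a_i\varphi$ on $[0,\tau]$ is attained at $\tau$. Hence $\PP_i(\varphi*\psi)=\PP_i\varphi*\PP_i\psi$ for every path $\psi$, and so $G_\nu(\varphi)=\E F(\PP_i\varphi*\PP_iB^\nu)$. By \eqref{RP},
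$$G_\nu=G_{-\nu}\ \text{ on }D_1,\qquad G_\nu=G_{2-\nu}\ \text{ on }D_0.$$

Let $e_\nu(t,y)=e^{\nu y-\nu^2t/2}$ and $w_i(\nu)=e_\nu(r,x)\,\E_\nu(F;D_i)$. The strong Markov property and the Cameron--Martin formula at time $\tau$ give
$$w_i(\nu)=\E_0\big(e_\nu(r+\tau,x+\varphi(\tau))\,G_\nu\,;\,D_i\big).$$
Since $e_\nu(t,0)=e_{-\nu}(t,0)$ and $e_\nu(t,t)=e_{2-\nu}(t,t)$, we obtain $w_1(\nu)=w_1(-\nu)$ and $w_0(\nu)=w_0(2-\nu)$. Both $\nu\mapsto-\nu$ and $\nu\mapsto2-\nu$ map $\mu+2\Z$ bijectively onto $-\mu+2\Z$. Therefore $w=w_0+w_1$ satisfies
$$\sum_{\nu\in\mu+2\Z}w(\nu)=\sum_{\nu\in-\mu+2\Z}w(\nu),$$
where the series converge absolutely because $r>0$. Apart from the term $\nu=\mu$ on the left, every $\nu$ in these sums lies outside $[0,1]$. For such a drift $\tau$ is a.s.\ finite, so $w(\nu)=e_\nu(r,x)\E_\nu F=0$ by \eqref{orbit}. It follows that $w(\mu)=0$, as required.
\end{proof}

\begin{coro}\label{samelaw}
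For every $r>0$, the processes $\Lambda\theta_rA$ and $\Lambda B^\mu$ have the same law.
\end{coro}

\begin{proof}
Let $F$ be as in the last proof. Apply \eqref{doob} on $[0,1/r]$ to $\beta_v=vB^\mu_{1/v}$, which is a Brownian motion started at $\mu$. This gives
$$\E F(\theta_rA)=\frac{e^{\pi^2/(2r)}}{\sin\pi\mu}\,
\E\big(F(\theta_rB^\mu)\sin(\pi B^\mu_r/r)\,;\ 0<B^\mu_t<t\text{ for all }t\ge r\big).$$
Given $B^\mu_r=x\in(0,r)$, the path $\theta_rB^\mu$ has the law of $B^\mu$, and the event is that of Proposition \ref{indep} for this path. So $\E F(\theta_rA)=0$.
\end{proof}

\section{The representation theorem}\label{sec_rep}

\subsection{The limit $r\to0$}
Both Pitman transforms fix $A$, so $\Lambda A=A$. To see that $\Lambda\theta_rA$ tends to $A$, we show that the optimal chains of $\theta_rA$ shrink to $0$. The next lemma excludes any other limit.

\begin{lemm}\label{nochain}
Almost surely, the following holds. Let $i\in\{0,1\}$ and $s_1\ge s_2\ge\dots\ge0$. Suppose that the numbers $b_k=a_{i+k}A(s_k)$ satisfy \eqref{shift}, and that $s_k=O(k^{-\gamma})$ for every $\gamma<1$. Then $s_1=0$.
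\end{lemm}

\begin{proof}
We work on the event of Lemma \ref{cross} and suppose that $s_1>0$. Let $m_K=\sum_{k\le K}(b_k+b_{k+1})$. Since $b_1>0$ and all $b_k\ge0$, this sequence is positive and nondecreasing. By \eqref{shift},
\begin{equation}\label{two}
s_{K+1}\ge m_K/K\ge m_1/K,\qquad m_K=O(K^\varepsilon)\ \text{ for every }\varepsilon>0.
\end{equation}
By Lemma \ref{cross} we can choose $\eta$ such that $N_\eta(3K/m_1)\le K$ for all large $K$.

The ratio $b_k/s_k$ is alternately $Z_{1/s_k}$ and $1-Z_{1/s_k}$. So if $b_k+b_{k+1}<\eta s_{k+1}$, then $[1/s_k,1/s_{k+1}]$ is an $\eta$-crossing. For $k\le3K$ this interval lies in $[0,3K/m_1]$, by \eqref{two}. Hence, for large $K$, at least $K$ of the $2K$ indices $k\in(K,3K]$ satisfy
$$b_k+b_{k+1}\ge\eta s_{k+1}\ge\frac{\eta\,m_k}{k}\ge\frac{\eta\,m_K}{3K}.$$
Thus $m_{3K}\ge(1+\eta/3)m_K$ for all large $K$. This contradicts \eqref{two} when $3^\varepsilon<1+\eta/3$.
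\end{proof}

\begin{prop}\label{cont}
Almost surely, $\lim_{r\to0}\Lambda\theta_rA(t)=A(t)$ for all $t>0$.
\end{prop}

\begin{proof}
We work on the events of Lemmas \ref{holder} and \ref{nochain}, and fix $0<\delta<t$. We claim that for $r$ small enough, all optimal $(n,t)$-chains of $\theta_rA$, for all $n$ and $i$, satisfy $s_1\le\delta$.

If not, there are $r_l\to0$ in $(0,1]$ and optimal chains $s^l$ of $\theta_{r_l}A$ with $\delta<s^l_1\le t$. Along a subsequence, $i$ is constant and each $s^l_k$ has a limit $s_k$. Since $\theta_{r_l}A\to A$ uniformly on $[0,t]$, inequality \eqref{shift} passes to the limit. For each $\alpha<1/2$, the $\alpha$-H\"older constant of $\theta_{r_l}A$ on $[0,t]$ is at most that of $A$ on $[0,t+1]$. So Proposition \ref{decay} gives $s_k=O(k^{-\gamma})$ for every $\gamma<1$. As $s_1\ge\delta$, this contradicts Lemma \ref{nochain}, and the claim is proved.

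For small $r$, the path $\varphi=\theta_rA$ therefore satisfies $I^i_n\varphi(t)=I^i_n\varphi(\delta)$ for all $n$ and $i$. By Proposition \ref{formula} and Lemma \ref{anchor},
$$|\Lambda\varphi(t)-\varphi(t)|=|\Lambda\varphi(\delta)-\varphi(\delta)|\le\delta+3\|\varphi\|_\delta.$$
Hence $\limsup_{r\to0}|\Lambda\theta_rA(t)-A(t)|\le\delta+3\|A\|_\delta\le4\delta$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Representation of $Z^\mu$}

\begin{theo}\label{main}
Let $\mu\in[0,1]$. Almost surely, locally uniformly in $t>0$,
\begin{align*}
t\,\Lambda B^\mu(1/t)&=\lim_{n\to\infty}t\,\LL_{n+1}\PP_n\cdots\PP_1\PP_0B^\mu(1/t)\\
&=\lim_{n\to\infty}t\,\LL_{n+1}\PP_n\cdots\PP_2\PP_1B^\mu(1/t).
\end{align*}
The process $\{t\,\Lambda B^\mu(1/t),\,t>0\}$ has the law of $\{Z^\mu_t,\,t>0\}$.
\end{theo}

\begin{proof}
The convergence is Theorem \ref{conv} applied to $B^\mu$. Both processes in the last assertion are continuous, so it is enough to compare their finite dimensional distributions.

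Let $0<\mu<1$. By Corollary \ref{samelaw}, $\Lambda\theta_rA$ has the law of $\Lambda B^\mu$ for every $r>0$. By Proposition \ref{cont}, it tends to $A$ as $r\to0$. So $\Lambda B^\mu$ has the law of $A$, and $tA(1/t)=Z^\mu_t$.

For the two boundary cases, let $f$ be bounded and continuous and let $t_1,\dots,t_d\in(0,T]$. By the Cameron--Martin formula,
$$\E f\big(\Lambda B^\mu(t_1),\dots,\Lambda B^\mu(t_d)\big)
=\E\Big(f\big(\Lambda B(t_1),\dots,\Lambda B(t_d)\big)\,e^{\mu B_T-\mu^2T/2}\Big),$$
which is continuous in $\mu$. Since $Z^0$ and $Z^1$ are the limits of $Z^\mu$ in finite dimensional distributions, the identity in law extends to $\mu=0$ and $\mu=1$.
\end{proof}

\begin{rema}\label{needed}
Without the L\'evy transform the iterates diverge a.s.\ at each $t>0$. Take $\varphi=B^\mu$, $j=0$, and $\xi_n$ as in the proof of Lemma \ref{anchor}. Then $|X^0_{n+1}\varphi-X^0_n\varphi|=2\xi_n$, and repeated use of \eqref{peel} gives
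$$-I^0_{2m}\varphi=\xi_1+\xi_3+\dots+\xi_{2m-1}.$$
For $m\ge1/t$ and $1\le l\le m$, let $s_{2l}=(m-l)/m^2$, and let $s_{2l-1}$ be whichever of $s_{2l}$ and $s_{2l}+m^{-2}$ gives $\varphi$ the smaller value. For $i=0$ the cost of this $(2m,t)$-chain is
$$\sum_{l=1}^m\Big((2l-1)\big(\varphi(s_{2l-1})-\varphi(s_{2l})\big)+2l\,s_{2l}-\varphi(s_{2l})\Big).$$
Divided by $m$, it tends in probability to $-1/\sqrt{2\pi}+1/3<0$, by the weak law of large numbers. Hence $\limsup_n\xi_n(t)>0$ a.s. The sharper fact that $\xi_n(t)\to2$ is proved in \cite{bd}.
\end{rema}

\end{document}
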